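\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\sA}{\mathsf A}
\newcommand{\R}{\mathbb R}

\title{Matricial Canonical Moments and Improved Bounds for the Elastic Moduli of Three-Dimensional Two-Phase Composites}
\author{Claude}
\date{Autonomous unpublished manuscript}

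\begin{document}
\maketitle

\begin{abstract}
We consider isotropic mixtures of two isotropic elastic materials in three dimensions. The Berryman--Milton bounds on the effective bulk and shear moduli are shown not to be optimal, and explicit tighter bounds are given. This answers the first part of a problem of Milton. On the two curves which bound the shear modulus, only the two Hashin--Shtrikman points are attainable. We also determine exactly for which phases the shear bounds of Milton and Phan-Thien are optimal. The proofs combine an elementary variance identity, which can be read as the width formula for a diagonal matricial canonical moment, with a cubic null Lagrangian.
\end{abstract}

\begin{description}
\item[Keywords:] Two-phase elastic composites, Berryman--Milton bounds, three-point parameters, matricial canonical moments, null Lagrangians.
\end{description}

\section{Introduction}
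The subject of this paper is the set of pairs $(\kappa_*,\mu_*)$ of effective bulk and shear moduli which can be produced in three dimensions by mixing two isotropic materials in given proportions. Our aim is to improve the known outer bounds for this set and to decide where the known bounds on $\mu_*$ are sharp.

We first recall the history of the question. Hashin/Shtrikman~\cite{HS} and Walpole~\cite{W} confined the pair to a rectangle. For well-ordered phases two opposite corners of it are attained (see Francfort/Murat~\cite{FM}). The third-order bounds of Beran/Molyneux~\cite{BeMo} and Milton/Phan-Thien~\cite{MPT} depend on the geometry through two parameters $\zeta$ and $\eta$ introduced by Milton~\cite{M81}. These satisfy $0\le\zeta\le1$ and $5\zeta\le21\eta\le5\zeta+16$. By eliminating the parameters, Berryman and Milton~\cite{BM} obtained coupled bounds in 1988. In the plane the corresponding role is played by the bounds of Cherkaev/Gibiansky~\cite{CG}. Structures with maximal bulk modulus and small shear modulus were found by Sigmund~\cite{S}.

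In his list of open problems, Milton~\cite[Problem~14]{M20} names the Berryman--Milton bounds as the tightest known in three dimensions, expects them not to be optimal, and asks for better ones. He also reports work in progress with Shmuel based on the translation method. Problems from this list, among them those on mixtures of one solid with void, are taken up in a recent preprint of Bogdan~\cite{Bo}. We have seen only excerpts of it, and nothing from it is used here.

We borrow a viewpoint and some terminology from Fritzsche, Kirstein, and M\"adler~\cite{FKM}, who build on Dette/Studden~\cite{DS}. They describe a matrix moment by its normalized position $\mathfrak e$ in the matricial interval left open by the preceding moments. The width of the next interval is congruent to $\mathfrak e(I-\mathfrak e)$, so it vanishes exactly when $\mathfrak e$ is a projection. (Moment problems as such have a long tradition in the theory of composites, see~\cite{GP,M02}.) We read $\zeta$ and $\xi=(21\eta-5\zeta)/16$ as the entries of a diagonal $2\times2$ canonical moment and proceed in two steps. First, the width gives a lower estimate for the error in the third-order shear bounds. It follows that a Berryman--Milton shear bound can be attained only at a projection. Second, a cubic identity excludes the two projections other than $0$ and $I$.

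Null Lagrangians are the basis of the translation method of Tartar, Murat, Lurie, and Cherkaev (see~\cite{M02}). The idea of combining them with a pointwise sign condition is due to Nesi~\cite{N}. Restrictions on Hessian fields were used to study the attainability of bounds by Liu~\cite{Liu} and Liu/James/Leo~\cite{LJL}. Our use of a convex envelope follows Alvarez/Lasry/Lions~\cite{ALL}.

The material is arranged in the following way. Section~\ref{S2} states the problem and recalls the known bounds. The canonical moment is introduced in Section~\ref{S3}, and the two steps are carried out in Sections~\ref{S4} and~\ref{S5}. In Section~\ref{S6} we show that $\zeta=1$ forces $\eta\ge\frac13+\frac{2f}{27}$, where $f$ is the volume fraction of the first phase; the classical estimate is $\eta\ge\frac5{21}$. Section~\ref{S7} contains the main results: the new bounds (Theorem~\ref{T.bounds}), the attainable points of the Berryman--Milton curves (Theorem~\ref{T.BM}), and the optimality criterion for the Milton--Phan-Thien bounds (Theorem~\ref{T.MPT}). We do not determine the optimal bounds, which the second part of Milton's problem asks for.

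\section{On the effective moduli of two-phase elastic composites}\label{S2}
We begin with some terminology. Periodic means $\mathbb Z^3$-periodic. The mean value $\av{\cdot}$ and the norms $\|\cdot\|_p$ refer to the unit cube. Tensors carry the Euclidean norm $|\cdot|$, and the inner product of matrices is written $E:F$. We put $\dev E=E-\frac13(\tr E)I$ and $x_+=\max\{x,0\}$. A \emph{strain field} is the sum of a constant symmetric matrix and the symmetrized gradient of a periodic $H^1$ vector field. A \emph{stress field} is a periodic, symmetric, divergence-free $L^2$ matrix field.

Throughout, we fix $f\in(0,1)$ and positive numbers $\kappa_1,\kappa_2,\mu_1,\mu_2$ with $\mu_1>\mu_2$, and we set $g=f(1-f)$. No ordering of $\kappa_1$ and $\kappa_2$ is assumed. (For $\mu_1=\mu_2$ the effective moduli do not depend on the geometry, see~\cite{M02}.)

\begin{defn}
A \emph{microgeometry} is a periodic measurable function $\chi$ with values in $\{0,1\}$ and $\av\chi=f$. Put $\kappa=\kappa_1\chi+\kappa_2(1-\chi)$, define $\mu$ likewise, and let $\sA E=\kappa(\tr E)I+2\mu\dev E$. The \emph{effective tensor} $\sA_\chi$ is given by
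\[
E:\sA_\chi E=\min\{\av{\varepsilon:\sA\varepsilon}\colon\varepsilon\text{ is a strain field with }\av\varepsilon=E\}.
\]
Let $\cG$ be the compact set of all $(\kappa_*,\mu_*)$ for which $E\mapsto\kappa_*(\tr E)I+2\mu_*\dev E$ is a limit of effective tensors.
\end{defn}

Thus $\cG$ is the isotropic part of the $G$-closure. In particular, it covers non-periodic and hierarchical composites (see~\cite{A}).

\begin{prob}[{cf.~\cite[Problem~14]{M20}}]
Improve the Berryman--Milton bounds for $\cG$ and, ultimately, find the optimal ones.
\end{prob}

\begin{rem}\label{R.var}
Let $\varepsilon^E$ be the minimizer in the definition of $\sA_\chi$. Then $\sA\varepsilon^E$ is a stress field with mean $\sA_\chi E$. For a strain field $\varepsilon$ with mean $E$, the excess energy equals the energy of $\varepsilon-\varepsilon^E$. Hence
\begin{equation}\label{var1}
\av{\varepsilon:\sA\varepsilon}-E:\sA_\chi E\ge\frac1{2\mu_1}\|\dev(\sA\varepsilon-\sA\varepsilon^E)\|_2^2.
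\end{equation}
Dually, for a stress field $\sigma$ with mean $E$ and for $F=\sA_\chi^{-1}E$,
\begin{equation}\label{var2}
\av{\sigma:\sA^{-1}\sigma}-E:\sA_\chi^{-1}E\ge2\mu_2\|\dev(\sA^{-1}\sigma-\varepsilon^F)\|_2^2.
\end{equation}
\end{rem}

\begin{nota}\label{N.b}
For a pair $c=(c_1,c_2)$ of positive numbers and $y>0$, let $[c]_\theta=\theta c_1+(1-\theta)c_2$ and
\[
\omega(c;y)=\frac{c_2-c_1}{[c]_{1-f}+y},\qquad\Phi(c;y)=[c]_f-\frac{g(c_1-c_2)^2}{[c]_{1-f}+y}.
\]
Given $\zeta,\xi\in[0,1]$, put
\begin{align*}
K&=[\kappa]_\zeta,&M&=[\mu]_\zeta,&N&=[\mu]_\xi,&D&=42K+4M+80N,\\
K'&=[1/\kappa]_\zeta,&M'&=[1/\mu]_\zeta,&N'&=[1/\mu]_\xi,&D'&=56K'+48M'+15N',
\end{align*}
and
\[
y=\frac{15KM+48KN+56MN}{D},\qquad y'=\frac{80K'M'+4K'N'+42M'N'}{D'}.
\]
Finally, let
\begin{align*}
\kappa^+(\zeta)&=\Phi(\kappa;\tfrac43M),&\kappa^-(\zeta)&=1/\Phi(1/\kappa;\tfrac34M'),\\
\mu^+(\zeta,\xi)&=\Phi(\mu;y),&\mu^-(\zeta,\xi)&=1/\Phi(1/\mu;y').
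\end{align*}
\end{nota}

With $\eta=(5\zeta+16\xi)/21$, these are the third-order bounds of~\cite{BeMo,M81,MPT}. They will be derived again in Section~\ref{S4}.

\begin{rem}\label{R.min}
Minimization of quadratic polynomials gives
\begin{align}
\Phi(c;y)&=\min_{s}\bigl\{\av{[c]_\chi\,(1+s(\chi-f))^2}+gys^2\bigr\},\label{m0}\\
y&=\min_t\tfrac1{70}\bigl\{42K(1-t)^2+M(7-2t)^2+80Nt^2\bigr\},\label{m1}\\
y'&=\min_t\tfrac1{168}\bigl\{280K'(1-t)^2+240M't^2+3N'(7-5t)^2\bigr\}.\label{m2}
\end{align}
The minimizers are $s=\omega(c;y)$, $t=14(3K+M)/D$, and $t=7(8K'+3N')/D'$, respectively. At these points the coefficients of $N$ and $N'$ are positive. Hence $\mu^+$ and $\mu^-$ increase strictly with $\xi$. If $\kappa_1\ne\kappa_2$, then $\kappa^+$ and $\kappa^-$ increase strictly with $\zeta$. They coincide at $\zeta=0$ and at $\zeta=1$.
\end{rem}

\begin{defn}[cf.~\cite{BM}]
The \emph{Berryman--Milton region} is
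\[
\cB=\bigcup_{0\le\zeta\le1}[\kappa^-(\zeta),\kappa^+(\zeta)]\times[\mu^-(\zeta,0),\mu^+(\zeta,1)].
\]
Its \emph{upper} (resp., \emph{lower}) \emph{curve} consists of the points of $\cB$ whose second coordinate is maximal (resp., minimal) for the given first coordinate. The \emph{Hashin--Shtrikman points} are $P_1=(\kappa^+(1),\mu^+(1,1))$ and $P_0=(\kappa^-(0),\mu^-(0,0))$.
\end{defn}

\begin{prop}[cf.~\cite{FM,M02}]\label{P.FM}
The points $P_0$ and $P_1$ belong to $\cG$.
\end{prop}

These points are the moduli of isotropic sequential laminates. The lamination formula which yields them does not depend on the sign of $\kappa_1-\kappa_2$.

\section{Three-point parameters as a matricial canonical moment}\label{S3}
We use the spaces $\cH_\ell$ of symmetric traceless tensors, the tensors $Y_\ell(n)\in\cH_\ell$, and the operators $L_B$ described in Appendix~\ref{SA}. Sums over $e$ extend over an orthonormal basis of $\cH_2$, which has five elements.

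\begin{defn}\label{D.z}
For a microgeometry $\chi$, let $\tilde\chi=\chi-f$ and
\[
B=\sum_{k\ne0}\hat\chi(k)\,Y_2(k/|k|)\,\mathrm e^{2\pi ik\cdot x},\qquad
C=\sum_{k\ne0}\hat\chi(k)\,Y_4(k/|k|)\,\mathrm e^{2\pi ik\cdot x}.
\]
Parseval's identity gives $\|B\|_2^2=\frac23g$ and $\|C\|_2^2=\frac8{35}g$. The \emph{parameters} $\zeta,\xi\in[0,1]$ of $\chi$ are defined by
\[
\av{\chi|B|^2}=\tfrac23g\zeta,\qquad\av{\chi|C|^2}=\tfrac8{35}g\xi.
\]
We say that $(\zeta,\xi)$ is \emph{associated} with $(\kappa_*,\mu_*)\in\cG$ if it is the limit of the parameters of a sequence of microgeometries whose effective tensors tend to the isotropic tensor with these moduli.
\end{defn}

By compactness, every point of $\cG$ has an associated pair.

\begin{rem}\label{R.swap}
Passing from $\chi$ to $1-\chi$ replaces $(f,\zeta,\xi)$ by $(1-f,1-\zeta,1-\xi)$.
\end{rem}

The matrices $s_j=\diag(\av{\chi^j|B|^2},\av{\chi^j|C|^2})$, where $\chi^0=1$, form a matricial Hausdorff moment sequence on $[0,1]$. In the normalization of~\cite[Section~6]{FKM}, its first canonical moment and the following width are
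\begin{align*}
\mathfrak e_1&=s_0^{-1/2}(s_0-s_1)s_0^{-1/2}=\diag(1-\zeta,1-\xi),\\
\mathfrak d_1&=s_1-s_1s_0^{-1}s_1=s_0^{1/2}\mathfrak e_1(I-\mathfrak e_1)s_0^{1/2}.
\end{align*}
Since $\chi^2=\chi$, the second moment lies at the upper end of its interval. The width is therefore exactly the size of the part of $(\chi B,\chi C)$ which is orthogonal to the original fields:

\begin{lem}\label{L.width}
Let $X=(\chi-\zeta)B$ and $Z=(\chi-\xi)C$. Then $\diag(\|X\|_2^2,\|Z\|_2^2)=\mathfrak d_1$, i.e.,
\[
\|X\|_2^2=\tfrac23g\,\zeta(1-\zeta),\qquad\|Z\|_2^2=\tfrac8{35}g\,\xi(1-\xi).
\]
\end{lem}
\begin{proof}
Use $(\chi-\theta)^2=(1-2\theta)\chi+\theta^2$ and Definition~\ref{D.z}.
\end{proof}

\begin{lem}\label{L.L4}
For every microgeometry, $\|B\|_4\le5g^{1/4}$ and $\|C\|_4\le20g^{1/4}$.
\end{lem}
\begin{proof}
Choose orthonormal coordinates. Let $h_2\in\cH_2$ and $h_4\in\cH_4$ be the coefficient tensors of the harmonic polynomials $x_1^2-x_2^2$ and $2x_1x_2(x_1^2-x_2^2)$. Both have squared norm $2$. Proposition~\ref{P.Riesz}, applied once and twice, gives $\|B:h_2\|_4\le3\|\tilde\chi\|_4$ and $\|C\cdot h_4\|_4\le9\|\tilde\chi\|_4$. By Schur's lemma, the averages of $(B:h_2)^2$ and $(C\cdot h_4)^2$ over all rotations of the coordinates are $\frac25|B|^2$ and $\frac29|C|^2$. Minkowski's inequality now yields $\|B\|_4^2\le\frac{45}2\|\tilde\chi\|_4^2$ and $\|C\|_4^2\le\frac{729}2\|\tilde\chi\|_4^2$. Finally, $\|\tilde\chi\|_4^4\le\|\tilde\chi\|_2^2=g$.
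\end{proof}

\section{Third-order bounds and the width $\mathfrak d_1$}\label{S4}
In this section we estimate the error of the third-order shear bounds from below. We first describe the trial fields.

\begin{nota}
For $u=(u_0,u_1,u_2,u_3)\in\R^4$ and $e\in\cH_2$, let
\[
\cE(u)e=u_0\tilde\chi e+u_1(B:e)I+u_2L_Be+u_3Ce.
\]
Equip $\R^4$ with the inner product
\[
(u,v)=5u_0v_0+2u_1v_1+\tfrac{14}9u_2v_2+\tfrac8{35}u_3v_3.
\]
Let $U$ be the span of $(1,1,\frac32,0)$ and $(\frac2{15},\frac13,\frac27,1)$, and let $V=U^\perp$.
\end{nota}

The elements of $U$ and $V$ with first entry $1$ are, for $t\in\R$,
\begin{equation}\label{UV}
\bigl(1,\,1-t,\,\tfrac3{14}(7-2t),\,-5t\bigr)\quad\text{and}\quad\bigl(1,\,-\tfrac52(1-t),\,-\tfrac{15}7t,\,\tfrac58(7-5t)\bigr).
\end{equation}

\begin{lem}\label{L.UV}
The field $\cE(u)e$ has mean zero. It is a strain field if $u\in U$ and a stress field if $u\in V$.
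\end{lem}
\begin{proof}
With $n=k/|k|$ and $Y=Y_2(n)$, its Fourier coefficient at $k\ne0$ is $\hat\chi(k)Se$, where
\[
Se=u_0e+u_1(Y:e)I+u_2L_Ye+u_3Y_4(n)e.
\]
If $u\in U$, then \eqref{A1} and \eqref{A2} show that $Se$ has the form $n\otimes b+b\otimes n$. By Remark~\ref{R.eig}, we have $(Se)n=0$ for all $e$ if and only if
\[
u_0+u_1+\tfrac23u_2+\tfrac{12}{35}u_3=0\quad\text{and}\quad u_0+\tfrac13u_2-\tfrac8{35}u_3=0.
\]
These equations hold for the second family in \eqref{UV}, which spans $V$.
\end{proof}

\begin{nota}\label{N.D}
In the setting of Notation~\ref{N.b}, let
\begin{align*}
r&=(3K+8N)\sqrt{10\zeta(1-\zeta)}-(3K+M)\sqrt{224\,\xi(1-\xi)},\\
r'&=(8K'+3N')\sqrt{20\zeta(1-\zeta)}-(K'+3M')\sqrt{224\,\xi(1-\xi)},
\end{align*}
and
\begin{align*}
\Delta^+(\zeta,\xi)&=\frac g{\mu_1}\Bigl(\frac{(\mu_1-\mu_2)\,\omega(\mu;y)\,r_+}{D}\Bigr)^2,\\
\Delta^-(\zeta,\xi)&=g\mu_2\Bigl(\frac{(1/\mu_2-1/\mu_1)\,\omega(1/\mu;y')\,r'_+}{D'}\Bigr)^2.
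\end{align*}
\end{nota}

\begin{thm}\label{T.width}
Let $(\zeta,\xi)$ be associated with $(\kappa_*,\mu_*)\in\cG$. Then
\begin{equation}\label{new}
\begin{gathered}
\kappa^-(\zeta)\le\kappa_*\le\kappa^+(\zeta),\\
\mu_*\le\mu^+(\zeta,\xi)-\Delta^+(\zeta,\xi),\qquad\frac1{\mu_*}\le\frac1{\mu^-(\zeta,\xi)}-\Delta^-(\zeta,\xi).
\end{gathered}
\end{equation}
\end{thm}
\begin{proof}
All expressions are continuous in $(\zeta,\xi)$. We may therefore work with one member $\chi$ of the approximating sequence and with its parameters, allowing errors $o(1)$.

Since $Y_2(n)=n\otimes n-\frac13I$, the field $(1+s\tilde\chi)I+3sB$ is a strain field and $(1+s\tilde\chi)I-\frac32sB$ is a stress field. Inserting them into \eqref{var1} and \eqref{var2} and using \eqref{m0} gives the bounds on $\kappa_*$.

For $u\in U$, consider the strain fields $\varepsilon_e=e+\cE(u)e$. By Lemma~\ref{L.tr}, their total energy is
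\[
\mathcal W(u)=\sum_e\av{\varepsilon_e:\sA\varepsilon_e}=10\av{\mu(1+u_0\tilde\chi)^2}+g\bigl(6Ku_1^2+\tfrac{28}9Mu_2^2+\tfrac{16}{35}Nu_3^2\bigr).
\]
In view of \eqref{UV}, \eqref{m1}, and \eqref{m0}, its minimum on $U$ is $10\mu^+$. We fix the minimizer $u$. It satisfies
\begin{equation}\label{uopt}
u_0=\omega(\mu;y),\qquad u_2=\frac{15(3K+8N)}Du_0,\qquad u_3=-\frac{70(3K+M)}Du_0.
\end{equation}
Put $\delta=\mu_1-\mu_2$. Then
\[
\kappa B=KB+(\kappa_1-\kappa_2)X,\qquad\mu B=MB+\delta X,\qquad\mu C=NC+\delta Z.
\]
Since $\chi$ takes only two values, $2\mu(1+u_0\tilde\chi)=m+v_0\tilde\chi$ with constants $m$ and $v_0$. With $v=(v_0,3Ku_1,2Mu_2,2Nu_3)$ and $R=u_2L_X+u_3Z$ we obtain
\begin{equation}\label{res}
\sA\varepsilon_e=me+\cE(v)e+3(\kappa_1-\kappa_2)u_1(X:e)I+2\delta Re.
\end{equation}
The derivative of $\mathcal W$ at $u$ in a direction $w$ is $2g(v,w)$. Hence $v\in V$, and $\cE(v)e$ is a stress field by Lemma~\ref{L.UV}.

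Let $J$ be the field of operators $e\mapsto\dev(\sA\varepsilon_e-\sA\varepsilon^e)$ on $\cH_2$. Summing \eqref{var1} over $e$ gives
\begin{equation}\label{gap}
10(\mu^+-\mu_*)\ge\frac1{2\mu_1}\|J\|_2^2-o(1).
\end{equation}
For $k\ne0$ let $n_k=k/|k|$. The space $W_1(n_k)$ of Remark~\ref{R.eig} is orthogonal to $I$ and to the $k$th Fourier coefficient of every stress field. Thus \eqref{res} yields
\[
|\hat J(k)|\ge|\Pi_1(n_k)\hat J(k)|=2\delta|\Pi_1(n_k)\hat R(k)|.
\]
Furthermore, $\hat J(0)=(m-2\mu_*)\mathrm{Id}+2\delta\hat R(0)+o(1)$ and $\Tr\hat R(0)=0$. So the same lower bound holds for $k=0$ up to $o(1)$, with an arbitrary unit vector $n_0$. Parseval's identity, the triangle inequality in $\ell^2$, and Lemma~\ref{L.Pi} give
\[
\|J\|_2\ge2\delta\Bigl(\sqrt{\tfrac13}\,|u_2|\,\|X\|_2-|u_3|\,\|Z\|_2\Bigr)_+-o(1).
\]
Inserting this, \eqref{uopt}, and Lemma~\ref{L.width} into \eqref{gap} proves the upper bound on $\mu_*$.

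For the lower bound we use the stress fields $\sigma_e=e+\cE(v)e$ with $v\in V$. Now
\[
\sum_e\av{\sigma_e:\sA^{-1}\sigma_e}=\tfrac52\av{\mu^{-1}(1+v_0\tilde\chi)^2}+g\bigl(\tfrac23K'v_1^2+\tfrac79M'v_2^2+\tfrac4{35}N'v_3^2\bigr).
\]
By \eqref{UV}, \eqref{m2}, and \eqref{m0}, the minimum on $V$ is $5/(2\mu^-)$, and the minimizer satisfies
\[
v_0=\omega(1/\mu;y'),\qquad v_2=-\frac{15(8K'+3N')}{D'}v_0,\qquad v_3=\frac{70(K'+3M')}{D'}v_0.
\]
Put $\delta'=1/\mu_1-1/\mu_2$. As in \eqref{res}, the field $\sA^{-1}\sigma_e$ is the sum of a constant multiple of $e$, a field $\cE(u)e$, a scalar function times $I$, and $\frac12\delta'(v_2L_X+v_3Z)e$. Minimality gives $u\in V^\perp=U$. The space $W_2(n_k)$ is orthogonal to $I$ and to the $k$th Fourier coefficient of every strain field. Repeating the argument with \eqref{var2} and $\Pi_2$, we find
\[
\frac52\Bigl(\frac1{\mu^-}-\frac1{\mu_*}\Bigr)\ge\frac{\mu_2\delta'^2}2\Bigl(\sqrt{\tfrac23}\,|v_2|\,\|X\|_2-|v_3|\,\|Z\|_2\Bigr)_+^2-o(1)=\frac52\Delta^--o(1).\qedhere
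\]
\end{proof}

\begin{rem}\label{R.proj}
Let $\xi\in\{0,1\}$. Then each of $\Delta^+$ and $\Delta^-$ vanishes if and only if $\zeta\in\{0,1\}$, i.e., if and only if $\mathfrak e_1$ is a projection.
\end{rem}

\section{A cubic identity and the non-trivial projections}\label{S5}
We now show that $\mathfrak e_1$ stays away from $\diag(0,1)$ and $\diag(1,0)$. Put
\[
\Lambda=B+\tfrac13\chi I,\qquad(C\odot C)_{ij}=\sum_{p,q,r}C_{ipqr}C_{jpqr}.
\]
The Fourier coefficient of $\Lambda$ at $k\ne0$ is $\hat\chi(k)\,k\otimes k/|k|^2$. Hence $\Lambda-\frac f3I$ is the Hessian of a periodic function.

\begin{prop}\label{P.cubic}
Every microgeometry satisfies
\begin{align}
\av{\tr B^3}&=\tfrac19g\,(3\zeta-1-f),\label{c1}\\
\av{B:(C\odot C)-\tfrac17B:CB}&=\tfrac4{735}g\,(7\xi-\zeta-2-2f).\label{c2}
\end{align}
\end{prop}
\begin{proof}
If $G\in L^3$ is the sum of a constant matrix and the Hessian of a periodic function, then $\av{\det G}=\det\av G$. We apply this to
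\[
\det\Lambda=\tfrac13\tr B^3-\tfrac16\chi|B|^2+\tfrac1{27}\chi^3.
\]
Since $f-f^3=g(1+f)$, we obtain \eqref{c1}.

Let $S=C+\frac27L_B+\frac2{15}\chi\,\mathrm{Id}$, acting on $\cH_2$, and let $G_e=Se+\frac13(B:e)I$. By \eqref{A2}, the field $G_e$ is also a constant plus a Hessian. Comparing the coefficients of $s$ in $\av{\det(G_e+s\Lambda)}=\det\av{G_e+s\Lambda}$ gives
\begin{equation}\label{nl}
\av{\Lambda:\cof G_e}=\av\Lambda:\cof\av{G_e}.
\end{equation}
For a symmetric matrix $G$ with $t=\tr G$ and $G_0=\dev G$, the Cayley--Hamilton theorem yields $\cof G=G_0^2-\frac t3G_0+(\frac{t^2}9-\frac12|G_0|^2)I$. Moreover, $B:G_0^2=\frac12G_0:L_BG_0$. Therefore
\[
\sum_e\Lambda:\cof G_e=\tfrac12\Tr(L_BS^2)-\tfrac13B:SB+\chi\bigl(\tfrac19|B|^2-\tfrac16\Tr S^2\bigr).
\]
From $\sum_e(Ce)^2=C\odot C$ and Lemma~\ref{L.tr} we get
\begin{align*}
\tfrac12\Tr(L_BS^2)&=B:(C\odot C)+\tfrac4{21}B:CB-\tfrac2{49}\tr B^3+\tfrac4{45}\chi|B|^2,\\
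B:SB&=B:CB+\tfrac47\tr B^3+\tfrac2{15}\chi|B|^2,\\
\Tr S^2&=|C|^2+\tfrac4{21}|B|^2+\tfrac4{45}\chi^2.
\end{align*}
Hence $\sum_e\Lambda:\cof G_e$ equals
\[
B:(C\odot C)-\tfrac17B:CB-\tfrac{34}{147}\tr B^3-\tfrac16\chi|C|^2+\tfrac{13}{105}\chi|B|^2-\tfrac2{135}\chi^3.
\]
By \eqref{nl}, its mean is the value of the same polynomial at $(\chi,B,C)=(f,0,0)$, namely $-\frac2{135}f^3$. In view of \eqref{c1}, the left-hand side of \eqref{c2} is thus
\[
g\bigl\{\tfrac{34}{1323}(3\zeta-1-f)+\tfrac4{105}\xi-\tfrac{26}{315}\zeta+\tfrac2{135}(1+f)\bigr\}=\tfrac4{735}g\,(7\xi-\zeta-2-2f).\qedhere
\]
\end{proof}

Both terms on the left of \eqref{c2} contain a factor $B$ and a factor $C$. At $(\zeta,\xi)=(1,0)$ these fields would have disjoint supports, while the right-hand side would not vanish. The following result makes this quantitative.

\begin{thm}\label{T.corner}
For every volume fraction and every microgeometry, $|\zeta-\xi|\le1-10^{-9}$.
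\end{thm}
\begin{proof}
Let $\epsilon=(1-\zeta)+\xi$. The integrand in \eqref{c2} is bounded in modulus by $|B||C|(|C|+\frac17|B|)$. We apply H\"older's inequality in each phase. By Lemma~\ref{L.L4}, the mean of this bound is at most
\begin{multline*}
21g^{1/4}\bigl(\|\chi C\|_2\|B\|_4+\|(1-\chi)B\|_2\|C\|_4\bigr)\\
\le g\bigl(51\sqrt\xi+343\sqrt{1-\zeta}\bigr)\le350\,g\sqrt\epsilon.
\end{multline*}
On the other hand, $2+2f+\zeta-7\xi\ge3-7\epsilon$. Thus \eqref{c2} gives $3-7\epsilon\le65000\sqrt\epsilon$, which is false for $\epsilon<10^{-9}$. This bounds $\zeta-\xi$, and Remark~\ref{R.swap} bounds $\xi-\zeta$.
\end{proof}

The constant is crude. On the sides $\zeta=0$ and $\zeta=1$ much more can be said.

\section{Microgeometries with extremal parameter $\zeta$}\label{S6}
For a symmetric matrix $A$, let $A=A^+-A^-$ be the decomposition into positive and negative parts. The next result says that the potential of $\Lambda$ becomes convex as $\zeta\to1$.

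\begin{prop}\label{P.convex}
Let $(\chi_j)$ be a sequence of microgeometries with $\zeta_j\to1$. Then $\|\Lambda_j^-\|_2\to0$.
\end{prop}
\begin{proof}
The fields $\Lambda_j$ are bounded in $L^4$, so it suffices to prove convergence in measure. The fields $(1-\chi_j)\Lambda_j=(1-\chi_j)B_j$ tend to zero in $L^2$, and hence in $L^3$. Mollifying $\Lambda_j$ on a sufficiently small scale, we obtain smooth fields $A_j$ with $a_j=\tr A_j\in[0,1]$ and
\[
\|A_j-\Lambda_j\|_3\to0,\qquad\|(1-a_j)A_j\|_3\to0.
\]
Fix $s>0$ and omit the index $j$. We have $A+sI=\nabla^2\phi$, where $\phi$ is the sum of $\frac12(s+\frac f3)|x|^2$ and a smooth periodic function. Let $\psi$ be the convex envelope of $\phi$, and let $w=\phi-\psi\ge0$. An integer translation changes $\phi$ by an affine function, so $w$ is periodic.

Since $\phi$ grows superlinearly, each $x$ is a finite convex combination $\sum\theta_ix_i$ with $\theta_i>0$ and $\psi(x)=\sum\theta_i\phi(x_i)$. The function $\psi$ is affine on the convex hull of the $x_i$, and $\psi(x+z)\le\sum\theta_i\phi(x_i+z)$ for all $z$. Consequently $\psi\in C^{1,1}$. At each point where $\psi$ is twice differentiable we get $\Delta\psi\le1+3s$, and thus $\Delta w\ge a-1$.

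Consider such a point $x$. If $w(x)>0$, then not all $x_i$ equal $x$, so $\partial_n^2\psi(x)=0$ for some unit vector $n$. Then $\partial_n^2w\ge s-|A|$ at $x$, and therefore
\[
\Delta w+\frac{1-a}s\,\partial_n^2w\ge-h,\qquad\text{where }h=\frac{(1-a)|A|}s.
\]
If $w(x)=0$, then $\nabla^2w(x)\ge0$, and this inequality holds for every $n$. In both cases
\begin{equation}\label{pucci}
(1+1/s)\tr(\nabla^2w)^+-\tr(\nabla^2w)^-\ge-h.
\end{equation}
Since $\|h_j\|_3\to0$, Proposition~\ref{P.Lin} shows that $(\nabla^2w_j)^+\to0$ in measure. By \eqref{pucci}, so does $(\nabla^2w_j)^-$. Convexity of $\psi_j$ gives $A_j+sI\ge\nabla^2w_j$. Hence the measure of the set where $A_j$ has an eigenvalue below $-2s$ tends to zero. As $s$ was arbitrary, the assertion follows.
\end{proof}

\begin{thm}\label{T.side}
Let $(\zeta,\xi)$ be a limit of parameters of microgeometries.
\begin{enumerate}
\item[(a)] If $\zeta=1$, then $\xi\ge(9+7f)/72$, i.e., $\eta\ge\frac13+\frac{2f}{27}$.
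\item[(b)] If $\zeta=0$, then $\xi\le(56+7f)/72$.
\end{enumerate}
\end{thm}
\begin{proof}
First consider a single microgeometry and its parameters. For $b\in\R^3$, let $C\cdot b\in\cH_3$ be the contraction of $C$ with $b$, and let $H(b)$ be the orthogonal projection of $b\otimes B$ onto $\cH_3$. Define a field of positive semidefinite matrices $Q$ by
\[
b\cdot Qb=\bigl|C\cdot b-\tfrac1{14}H(b)\bigr|^2.
\]
The inner product of $C\cdot b$ and $H(b)$ is $b\cdot(CB)b$. Together with Remark~\ref{R.H3}, this gives
\[
Q=C\odot C-\tfrac17CB+\tfrac1{196}\bigl(\tfrac13|B|^2I+\tfrac25B^2\bigr).
\]
Consequently,
\[
\Lambda:Q=B:(C\odot C)-\tfrac17B:CB+\tfrac13\chi|C|^2+\tfrac1{196}\bigl(\tfrac7{15}\chi|B|^2+\tfrac25\tr B^3\bigr).
\]
Proposition~\ref{P.cubic} now yields the exact formula
\[
\av{\Lambda:Q}=\frac g{630}\,(72\xi-2\zeta-7-7f).
\]
The left-hand side is at least $-\|\Lambda^-\|_2\|Q\|_2$, and $\|Q\|_2$ is uniformly bounded by Lemma~\ref{L.L4}. Thus (a) follows from Proposition~\ref{P.convex}. Part (b) follows from (a) and Remark~\ref{R.swap}.
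\end{proof}

\section{Interrelations with the bounds of Berryman, Milton, and Phan-Thien}\label{S7}
We can now state the improved bounds. They involve only $f$ and the moduli of the phases.

\begin{thm}\label{T.bounds}
For every $(\kappa_*,\mu_*)\in\cG$, the inequalities \eqref{new} hold for some $\zeta,\xi\in[0,1]$ such that
\[
|\zeta-\xi|\le1-10^{-9},\qquad\xi\ge\frac{9+7f}{72}\ \text{ if }\zeta=1,\qquad\xi\le\frac{56+7f}{72}\ \text{ if }\zeta=0.
\]
\end{thm}
\begin{proof}
Apply Theorems~\ref{T.width}, \ref{T.corner}, and~\ref{T.side} to an associated pair.
\end{proof}

\begin{lem}\label{L.eq}
Let $\mu_*,\zeta,\xi$ satisfy the conditions of Theorem~\ref{T.bounds}. If $\mu_*\ge\mu^+(\zeta,1)$, then $\zeta=\xi=1$. If $\mu_*\le\mu^-(\zeta,0)$, then $\zeta=\xi=0$.
\end{lem}
\begin{proof}
In the first case $\mu^+(\zeta,1)\le\mu^+(\zeta,\xi)-\Delta^+(\zeta,\xi)$. By Remark~\ref{R.min}, this forces $\xi=1$ and $\Delta^+=0$. Remark~\ref{R.proj} gives $\zeta\in\{0,1\}$, and $|\zeta-\xi|<1$ leaves only $\zeta=1$. In the second case $1/\mu^-(\zeta,0)\le1/\mu^-(\zeta,\xi)-\Delta^-(\zeta,\xi)$. The same steps give $\xi=0$, $\Delta^-=0$, and $\zeta=0$.
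\end{proof}

\begin{thm}\label{T.BM}
Let $\kappa_1\ne\kappa_2$. Then the Berryman--Milton bounds are not optimal. More precisely:
\begin{enumerate}
\item[(a)] The upper curve of $\cB$ meets $\cG$ exactly in $P_1$, and the lower curve meets $\cG$ exactly in $P_0$. Every other point of these curves has a neighborhood disjoint from $\cG$.
\item[(b)] If $(\kappa_*,\mu_*)\in\cG$ has the maximal bulk modulus $\kappa^+(1)$, then
\[
\mu_*\ge\mu^-\bigl(1,\tfrac{9+7f}{72}\bigr)>\mu^-(1,0).
\]
\item[(c)] If $(\kappa_*,\mu_*)\in\cG$ has the minimal bulk modulus $\kappa^-(0)$, then
\[
\mu_*\le\mu^+\bigl(0,\tfrac{56+7f}{72}\bigr)<\mu^+(0,1).
\]
\end{enumerate}
\end{thm}
\begin{proof}
By Remark~\ref{R.min}, the interval $[\kappa^-(\zeta),\kappa^+(\zeta)]$ contains $\kappa^+(1)$ only for $\zeta=1$, and it contains $\kappa^-(0)$ only for $\zeta=0$. Together with Theorem~\ref{T.bounds}, this proves (b) and (c). It also shows that $P_1$ lies on the upper curve and $P_0$ on the lower one. Both points belong to $\cG$ by Proposition~\ref{P.FM}.

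Let $(\kappa_*,\mu_*)\in\cG$ lie on the upper curve, and choose $\zeta,\xi$ as in Theorem~\ref{T.bounds}. Then $(\kappa_*,\mu^+(\zeta,1))\in\cB$, so $\mu_*\ge\mu^+(\zeta,1)$. Lemma~\ref{L.eq} and \eqref{new} give $(\kappa_*,\mu_*)=P_1$. The lower curve is treated in the same way. The last assertion of (a) holds because $\cG$ is closed.
\end{proof}

For example, let $f=\frac12$, $\kappa_1=\mu_1=2$, and $\kappa_2=\mu_2=1$. Then part (b) removes more than one seventh of the side of $\cB$ on which the bulk modulus is maximal.

Finally we turn to the bounds of~\cite{MPT} on the shear modulus alone,
\[
\underline\mu=\min_{0\le\zeta\le1}\mu^-(\zeta,0)\le\mu_*\le\max_{0\le\zeta\le1}\mu^+(\zeta,1)=\overline\mu.
\]
Since $\cG$ is compact, such a bound is optimal if and only if it is attained in $\cG$. The sufficiency of the following conditions is essentially contained in~\cite{MPT,FM}. The new statement is their necessity.

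\begin{thm}\label{T.MPT}
\begin{enumerate}
\item[(a)] The bound $\overline\mu$ is optimal if and only if
\[
42\mu_1^2(\kappa_2-\kappa_1)\le(3\kappa_1+8\mu_1)^2(\mu_1-\mu_2).
\]
\item[(b)] The bound $\underline\mu$ is optimal if and only if
\[
42\kappa_2^2\Bigl(\frac1{\kappa_1}-\frac1{\kappa_2}\Bigr)\le(3\kappa_2+8\mu_2)^2\Bigl(\frac1{\mu_2}-\frac1{\mu_1}\Bigr).
\]
\end{enumerate}
\end{thm}
\begin{proof}
(a) By Lemma~\ref{L.eq} and Proposition~\ref{P.FM}, the value $\overline\mu$ is attained if and only if it equals $\mu^+(1,1)$. This means that $y$, taken at $\xi=1$, is maximal at $\zeta=1$. By \eqref{m1}, the function $y$ is concave in $\zeta$, and
\[
70\,\partial_\zeta y=42(\kappa_1-\kappa_2)(1-t)^2+(\mu_1-\mu_2)(7-2t)^2,
\]
where $t$ is the minimizer. At $\zeta=\xi=1$ we have $(1-t)/(7-2t)=\mu_1/(3\kappa_1+8\mu_1)$. So the stated inequality is the condition $\partial_\zeta y\ge0$ at this point.

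(b) Likewise, $\underline\mu$ is attained if and only if the concave function $y'$, taken at $\xi=0$, is maximal at $\zeta=0$. By \eqref{m2},
\[
168\,\partial_\zeta y'=280\Bigl(\frac1{\kappa_1}-\frac1{\kappa_2}\Bigr)(1-t)^2+240\Bigl(\frac1{\mu_1}-\frac1{\mu_2}\Bigr)t^2.
\]
At $\zeta=\xi=0$ we have $(1-t)/t=6\kappa_2/(3\kappa_2+8\mu_2)$. So the stated inequality is the condition $\partial_\zeta y'\le0$ at this point.
\end{proof}

\appendix
\section{Some facts on harmonic tensors}\label{SA}
Let $\cH_\ell$ be the space of symmetric traceless tensors of order $\ell$ on $\R^3$. It is an irreducible $SO(3)$-module of dimension $2\ell+1$. For a unit vector $n$, let $Y_\ell(n)$ be the orthogonal projection of $n^{\otimes\ell}$ onto $\cH_\ell$. Tensors $B\in\cH_2$ and $C\in\cH_4$ give symmetric operators on $\cH_2$ by
\[
L_Be=Be+eB-\tfrac23(B:e)I,\qquad(Ce)_{ij}=\sum_{p,q}C_{ijpq}e_{pq}.
\]
For operators on $\cH_2$, we write $\Tr$ for the trace and $|\cdot|$ for the Hilbert--Schmidt norm. For $C$ this norm agrees with the tensor norm.

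\begin{rem}
Let $Y=Y_2(n)=n\otimes n-\frac13I$. The tensor $n^{\otimes4}-Y_4(n)$ is $\frac17$ times the sum of the six terms of type $Y_{ij}\delta_{pq}$, plus $\frac1{15}$ times the sum of the three terms of type $\delta_{ij}\delta_{pq}$. This is checked by taking a trace. For $e\in\cH_2$ it follows that
\begin{align}
\tfrac32(n\otimes en+en\otimes n)&=e+(Y:e)I+\tfrac32L_Ye,\label{A1}\\
(n\cdot en)\,n\otimes n&=\tfrac2{15}e+\tfrac13(Y:e)I+\tfrac27L_Ye+Y_4(n)e.\label{A2}
\end{align}
\end{rem}

\begin{rem}\label{R.eig}
The space $\cH_2$ is the orthogonal sum of
\begin{gather*}
W_0(n)=\R Y,\qquad W_1(n)=\{n\otimes b+b\otimes n\colon b\perp n\},\\
W_2(n)=\{e\in\cH_2\colon en=0\},
\end{gather*}
of dimensions $1,2,2$. We denote the orthogonal projections by $\Pi_m(n)$. On these spaces $L_Y$ acts as multiplication by $\frac23,\frac13,-\frac23$. By \eqref{A2}, the operator $Y_4(n)$ acts as multiplication by $\frac{12}{35},-\frac8{35},\frac2{35}$. We have $|Y|^2=\frac23$, $\tr Y^3=\frac29$, and $|Y_4(n)|^2=\frac8{35}$.
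\end{rem}

\begin{lem}\label{L.tr}
Let $B\in\cH_2$ and $C\in\cH_4$. Then $\Tr L_B=\Tr C=\Tr(L_BC)=0$ and
\begin{align*}
\Tr L_B^2&=\tfrac73|B|^2,&\Tr L_B^3&=-\tr B^3,\\
\Tr(L_B^2C)&=\tfrac23B:CB,&B:L_BB&=2\tr B^3.
\end{align*}
\end{lem}
\begin{proof}
The first three traces vanish by Schur's lemma. By the Clebsch--Gordan rule, an invariant form on a product of two or three irreducible $SO(3)$-modules is unique up to a factor. The factors are found by inserting $B=Y_2(n)$ and $C=Y_4(n)$ and using Remark~\ref{R.eig}.
\end{proof}

\begin{lem}\label{L.Pi}
For every $X$ in $\cH_2$ or in its complexification,
\[
|\Pi_1(n)L_X|^2\ge\tfrac13|X|^2,\qquad|\Pi_2(n)L_X|^2\ge\tfrac23|X|^2.
\]
\end{lem}
\begin{proof}
It suffices to consider real $X$. Invariance under rotations about $n$ gives $|\Pi_jL_X|^2=\sum_m\gamma_{jm}|\Pi_mX|^2$ with constants $\gamma_{jm}$. Lemma~\ref{L.tr} yields $\sum_j\gamma_{jm}=\frac73$. Since $L_Xe=L_eX$, we have $\gamma_{jm}\dim W_m=\gamma_{mj}\dim W_j$ and $|\Pi_0L_X|^2=\frac32|L_YX|^2$. Hence $(\gamma_{00},\gamma_{01},\gamma_{02})=(\frac23,\frac16,\frac23)$. For $X,e\in W_2$ one has $L_Xe=-(X:e)Y$, so $\gamma_{22}=\frac23$. These relations determine
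\[
(\gamma_{10},\gamma_{11},\gamma_{12})=(\tfrac13,\tfrac76,1),\qquad(\gamma_{20},\gamma_{21},\gamma_{22})=(\tfrac43,1,\tfrac23).\qedhere
\]
\end{proof}

\begin{rem}\label{R.H3}
Let $b\in\R^3$ and $B\in\cH_2$. The symmetrization of $b\otimes B$ has squared norm $\frac13|b|^2|B|^2+\frac23|Bb|^2$ and trace vector $\tau=\frac23Bb$. Removing the trace lowers the squared norm by $\frac35|\tau|^2$. Thus the projection of $b\otimes B$ onto $\cH_3$ has squared norm $\frac13|b|^2|B|^2+\frac25|Bb|^2$.
\end{rem}

\section{Some facts from analysis}\label{SB}

\begin{prop}[cf.~\cite{NV,BMH}]\label{P.Riesz}
Let $b,c\in\R^3$ be orthonormal. The Fourier multipliers $((b\cdot k)^2-(c\cdot k)^2)/|k|^2$ and $2(b\cdot k)(c\cdot k)/|k|^2$ have norm at most $3$ on the periodic $L^4$ functions with mean zero.
\end{prop}

This is the bound $p-1$ for second-order Riesz transforms on $L^p(\R^3)$ at $p=4$. It passes to the torus by de Leeuw's theorem (see~\cite[Chapter~VII, \S3]{SW}).

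\begin{prop}[{cf.~\cite{Lin} and~\cite[Lemma~7.8]{CC}}]\label{P.Lin}
For each $\lambda\ge1$ there are $c,\alpha>0$ with the following property. Let $w\in C^{1,1}$ be periodic, let $h\ge0$ be periodic and continuous, and suppose that $\lambda\tr(\nabla^2w)^+-\tr(\nabla^2w)^-\ge-h$ almost everywhere. Then, for all $t>0$, the subset of the unit cube on which $\nabla^2w$ has an eigenvalue greater than $t$ has measure at most $c(\|h\|_3/t)^\alpha$.
\end{prop}
\begin{proof}
By Bony's maximum principle, $-w$ is a viscosity supersolution of the minimal Pucci equation with ellipticity constants $1,\lambda$ and right-hand side $h$. The cited $W^{2,\delta}$ estimate gives the assertion with $\|w\|_\infty+\|h\|_3$ in place of $\|h\|_3$. Apply it to $m^{-2}w(mx)$ and $h(mx)$ for positive integers $m$. Neither the measure in question nor $\|h\|_3$ changes. Now let $m\to\infty$.
\end{proof}

\end{document}
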